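# Undecidability of Sums of Quantitative Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci, Mardare, Panangaden, and Plotkin showed that the sum of two basic quantitative equational theories presents the coproduct of their monads on metric spaces. They computed its metric when one summand consists of exceptions or contractive operators. We prove that no such computation exists in general, even for nondeterminism with the Hausdorff metric and probabilistic choice with the Kantorovich metric. In each of the three sums of two such effects, it is undecidable whether two terms are within a given distance. A sum of exceptions, contractive operators, nondeterminism, and probabilistic choice is therefore decidable exactly when it has at most one summand of the last two kinds. For two nondeterministic choices, distances cannot even be approximated over one fixed finite space. For probability with nondeterminism, the valid inferences are not recursively enumerable. This contrasts with ordinary equational logic, where sums always preserve decidability.

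## 1. Introduction

Hyland, Plotkin, and Power [HPP06] proposed building computational effects from simpler ones by combining their equational theories. The simplest combination is the *sum*, which puts two theories side by side and adds no equation. For ordinary theories it is modular in a strong sense. Pigozzi [Pig74] proved that a sum of theories with decidable word problems has a decidable word problem. A sum of consistent theories is also conservative over each summand, and its free algebras have an explicit description [BT02, AMBL12].

Quantitative equational logic [MPP16] replaces equations by bounds $s=_\varepsilon t$ on the distance between terms. Its two principal examples are the theory $\mathcal S$ of nondeterminism and the theory $\mathcal B$ of probabilistic choice. Bacci, Mardare, Panangaden, and Plotkin [BMPP24] developed sums and tensors in this setting. They identified the sum of basic theories with the coproduct of monads, and gave formulas for its metric when one summand is a theory of exceptions or of contractive operators. The universal property alone does not say how to find a distance in any other sum. This leaves a basic question for the compositional approach: can the metric of a sum be computed from the metrics of its summands?

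We show that it cannot. Our contributions are as follows.

1. There is a finite space over which distances in $\mathcal S+\mathcal S$ cannot be computed to within $1/3$ (Theorem 4.6).
2. In $\mathcal B+\mathcal S$ and in $\mathcal B+\mathcal B$, the true bounds $d(s,t)\le\varepsilon$ are not recursively enumerable (Theorems 5.8 and 5.9). Neither sum has a complete effective proof system (Corollary 6.2).
3. A finite sum of exceptions, contractive operators, and copies of $\mathcal S$ and $\mathcal B$ is decidable if and only if at most one summand is $\mathcal S$ or $\mathcal B$ (Theorem 6.1). Within this family, the formulas of [BMPP24] cover exactly the decidable cases.

The summands interact through the triangle inequality. A path between two terms may have to bring the branches of a choice together, so that the choice disappears and the surrounding operations can be regrouped. We construct terms for which a short path must do this several times with the same unknown subterm. That subterm must then solve a system of equations, and such systems can simulate machines.

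### Further Related Work

Mio [Mio25] calls a theory *compact* if the infinitary rule of quantitative logic is redundant for it. Working with $[0,1]$-valued distances, he proves this for $\mathcal B$ and observes it for $\mathcal S$. Mio and Riba [MR26] characterize compactness categorically. Corollary 6.2 shows that the infinitary rule is indispensable in $\mathcal B+\mathcal S$. If one adds the distributivity of probability over nondeterminism, one obtains the convex semilattices of Mio and Vignudelli [MV20], whose distances are computable by linear programming.

Kiefer [Kie18] used probabilistic automata to prove undecidability for the total variation distance of labelled Markov chains. His inputs have loops, whereas ours are finite terms without recursion. Letter-to-letter homomorphisms of free algebras, our main device, were studied for other purposes in [BKS23]. Our graded models are a weighted form of Płonka sums [Pło67], and our fibred models are related to lift zonoids [KM98].

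### Synopsis

Section 2 fixes notation. Section 3 associates a pair of terms with a system of equations and bounds their distance from above. Sections 4 and 5 prove the converse bounds and the undecidability results. Section 6 derives the classification, and Section 7 lists what remains open.

## 2. Preliminaries and Notation

### 2.1. Quantitative Theories and their Distances

Metrics may take the value $\infty$. A quantitative algebra is a metric space with operations that are nonexpansive for the maximum metric. Given a theory $\mathcal U$ and terms $s,t$ whose *letters* are points of a metric space $X$, we write $d(s,t)$ for their distance in the free algebra on $X$.

We use two facts from [MPP16]. First, $d(s,t)$ is the largest distance between the values of $s$ and $t$ in a model of $\mathcal U$, under a nonexpansive interpretation of $X$. Second, for finite $X$, we have $d(s,t)\le\varepsilon$ exactly when $s=_\varepsilon t$ is derivable from the bounds that hold in $X$. Derivations may use the infinitary rule (Cont), which infers $s=_\varepsilon t$ from $s=_{\varepsilon'}t$ for all $\varepsilon'>\varepsilon$.

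The *distance problem* of $\mathcal U$ asks whether $d(s,t)\le\varepsilon$, given a finite $X$, terms $s,t$, and $\varepsilon$. All finite numbers in the input are rational.

### 2.2. Nondeterminism and Probabilistic Choice

The theory $\mathcal S$ has an associative, commutative, idempotent operation with unit $\mathbf 0$. Its free algebras consist of finite subsets with the Hausdorff metric. The theory $\mathcal B$ has operations $+_p$, for $p\in[0,1]$, that obey the equations of convex combinations and the inequality
$$d(x+_px',\,y+_py')\le p\,d(x,y)+(1-p)\,d(x',y').\tag{IB}$$
Its free algebras consist of finitely supported distributions with the Kantorovich metric.

We study $\mathcal S+\mathcal S$, $\mathcal B+\mathcal S$, and $\mathcal B+\mathcal B$. Operations of the first summand are written $+$ or $+_p$, and a map preserving all $+_p$ is *affine*. The operation of the second summand is written $\vee$. If that summand is $\mathcal B$, then $\vee$ denotes fair choice and $\bigvee$ uniform choice.

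Our terms never contain $\mathbf 0$, and we omit it from models. This is harmless: one can adjoin it at infinite distance from everything else, as a unit for its own operation and an absorbing element for the others. Here and below, absorption does not apply to the trivial choices with weight $0$ or $1$.

## 3. Renaming Systems

In this section we introduce the systems of equations used in all three reductions.

Fix four *markers* $\mathsf a,\mathsf b,\mathsf c,\mathsf e$, each at infinite distance from every other letter. For a term $x$ over a finite alphabet $W$, put $\langle x\rangle=x\vee\mathsf e$ in $\mathcal B+\mathcal B$, and $\langle x\rangle=x$ in the other two sums. A *data term* over $W$ is built by the operations from terms $\langle x\rangle$, called its *items*. A map of alphabets acts on terms by renaming letters and fixing markers.

**Definition 3.1.** A *renaming system* over $W$ has one unknown $z$ and consists of
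$$\text{equations }\ \alpha_iz=\beta_iz\quad(1\le i\le m),\qquad\text{constraints }\ \rho_kz=r_k\quad(1\le k\le n).$$
Here $\alpha_i,\beta_i\colon W\to Y_i$ are maps of nonempty finite alphabets, $\rho_k\colon W\to R_k$ is onto, and $r_k$ is a data term over $R_k$.

A *solution* is a data term for which all these equalities are provable. The system is *approximately solvable* if, for each $\varepsilon>0$, some data term satisfies the constraints and has $d(\alpha_iz,\beta_iz)\le\varepsilon$ for all $i$. For this purpose, distinct letters of $Y_i$ are at distance $2$.

By adding redundant conditions, we always assume that $m,n\ge2$ and $\alpha_1=\beta_1=\mathrm{id}_W$.

### 3.1. The Terms of a System

Let $W'=W^1\sqcup W^2$ and $R_k'=R_k^1\sqcup R_k^2$ consist of two copies of $W$ and $R_k$. Superscripts also denote the corresponding copies of terms. Let $\pi_i\colon W'\to Y_i$ be $\alpha_i$ on $W^1$ and $\beta_i$ on $W^2$. Let $\rho_k\colon W'\to R_k'$ act on each copy separately.

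Form a graph on the disjoint union of the following four levels.

| Level | Vertices | Edges to the preceding level |
|---|---|---|
| 0 | $\bot_i,\bot_i'$ for $1\le i\le m$ | |
| 1 | $Y_1,\dots,Y_m$ | each $y\in Y_i$ to $\bot_i$ and $\bot_i'$ |
| 2 | $W'$ | each $w$ to every $\pi_i(w)$ |
| 3 | $R_1',\dots,R_n'$ | each $\rho_k(w)$ to $w$ |

Let $X$ be this connected graph with its path metric, and let $\ell\colon X\to\{0,1,2,3\}$ be the level.

If the first summand is $\mathcal S$, put $x\cdot\mathsf a=x+\mathsf a$. If it is $\mathcal B$, put $x\cdot\mathsf a=x+_{(j+1)/(j+2)}\mathsf a$, where $j$ is the number of markers among $\mathsf a,\mathsf b,\mathsf c$ that occur in $x$. Use the same notation for $\mathsf b$ and $\mathsf c$. Attaching two new markers commutes; for example, $x\cdot\mathsf a\cdot\mathsf b=x\cdot\mathsf b\cdot\mathsf a$. Define
$$\begin{aligned}
\sigma_i&=(\langle\bot_i\rangle\cdot\mathsf b)\vee(\langle\bot_i'\rangle\cdot\mathsf b),& s&=\Big(\bigvee_i\sigma_i\cdot\mathsf a\Big)\cdot\mathsf c,\\
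\tau_k&=(r_k^1\cdot\mathsf a)\vee(r_k^2\cdot\mathsf a),& t&=\Big(\bigvee_k\tau_k\cdot\mathsf c\Big)\cdot\mathsf b.
\end{aligned}$$
Let $\kappa$ be $1$, $1/4$, or $1/8$ for $\mathcal S+\mathcal S$, $\mathcal B+\mathcal S$, or $\mathcal B+\mathcal B$, respectively.

**Proposition 3.2.** If the system is approximately solvable, then $d(s,t)\le3\kappa$.

*Proof.* Choose $z$ with error at most $\varepsilon$. Put $y_i=\alpha_iz$ and $w=(z^1\cdot\mathsf a)\vee(z^2\cdot\mathsf a)$. By idempotence, renaming every letter of $y_i$ to $\bot_i$ gives $\langle\bot_i\rangle$, and likewise for $\bot_i'$. In each term below, moving all occurrences of letters of $X$ by at most $1$ moves the term by at most $\kappa$. Hence, with subscripts denoting distance bounds,
$$\begin{aligned}
s&=_\kappa\Big(\bigvee_i y_i\cdot\mathsf b\cdot\mathsf a\Big)\cdot\mathsf c
=\Big(\bigvee_i\big((y_i\cdot\mathsf a)\vee(y_i\cdot\mathsf a)\big)\cdot\mathsf b\Big)\cdot\mathsf c\\
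&=_{\kappa+\varepsilon}\Big(\bigvee_i w\cdot\mathsf b\Big)\cdot\mathsf c
=w\cdot\mathsf b\cdot\mathsf c
=\Big(\bigvee_k w\cdot\mathsf c\Big)\cdot\mathsf b=_\kappa t.
\end{aligned}$$
Now let $\varepsilon$ tend to $0$. ∎

## 4. Sum of Two Nondeterministic Choices

In this section we work in $\mathcal S+\mathcal S$. We prove a converse to Proposition 3.2, and then encode counter machines by renaming systems.

### 4.1. Normal Forms and Couplings

The ordinary free algebra for two semilattice operations has the usual layered normal forms [BT02, AMBL12]. An element is a letter, a *sum*, or a *join*. A sum is a finite set of at least two *members*, none of which is a sum. The *summands* of $x$ are its members if $x$ is a sum, and $x$ itself otherwise. The summands of $x+y$ are those of $x$ together with those of $y$. Joins and $\vee$ are described dually.

The *nodes* of $x$ are $x$ and, recursively, the nodes of its members. A *part* of $x$ is a node, or the result of keeping a nonempty subset of the members of a node. A singleton subset is identified with its element.

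**Lemma 4.1.** Let $u$ be a term with value $x$.

1. The letters of $u$ are those of $x$, and the value of every subterm of $u$ is a part of $x$.
2. Every node of $x$ is the value of a subterm of $u$.
3. If $y+y'$ is not a sum, or $y\vee y'$ is not a join, then $y=y'$.

*Proof.* Both $y$ and $y'$ are parts of $y+y'$, and a part of a part is a part. Every node of $y+y'$ other than itself is a node of $y$ or of $y'$. The same holds for $\vee$. This gives (1) and (2) by induction, and (3) is immediate. ∎

We use this lemma without further mention. A *coupling* is a term whose letters are pairs of letters at distance at most $1$. Its two projections give its *left* and *right values*. We identify a marker with its diagonal pair.

**Lemma 4.2.** If $j$ is an integer and $d(x,y)<j+1$, then $x$ and $y$ are linked by a chain of $j$ couplings.

*Proof.* Being linked by a coupling is a reflexive, symmetric relation preserved by both operations. Its path metric therefore makes the algebra of normal forms a model, in which letters at distance at most $1$ are linked. This interprets nonexpansively any space with a graph's path metric, which covers all spaces to which we apply the lemma. So this integer-valued metric is at most $d$. ∎

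The *grade* of a term or element containing a non-marker letter is the set of its markers.

**Example 4.3.** Let $X=\{x,y\}$ with $d(x,y)=1$, and consider
$$\mathsf a+\big((x+\mathsf b)\vee(y+\mathsf b)\big)\qquad\text{and}\qquad\mathsf b+\big((x+\mathsf a)\vee(y+\mathsf a)\big).$$
Both terms are within $1$ of $x+\mathsf a+\mathsf b$. No coupling links them, since the first has a node of grade $\{\mathsf b\}$ and the second has no part of that grade. Their distance is thus $2$.

If $\mathcal B$ is added as a third summand, both are within $1/2$ of $(x+_{1/2}y)+\mathsf a+\mathsf b$. So adding an effect by sum can shrink distances between terms that do not use it.

### 4.2. From Distances to Solutions

**Proposition 4.4.** If $d(s,t)<4$, then the system has a solution.

*Proof.* Take couplings $u_0$ from $s$ to $v$, $u$ from $v$ to $v'$, and $u_1$ from $v'$ to $t$. The non-marker letters of $v$ have level at most $1$, and those of $v'$ have level at least $2$. Since $u$ pairs them, these levels are exactly $1$ and $2$. Every non-marker letter of the three couplings is therefore an edge going up one level.

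Give such a letter of $u_0$ or $u$ the *colour* $i$ if it has an end in $Y_i$. Give a letter of $u_1$ the colour $k$ if it has an end in $R_k'$. After replacing letters by colours, $u_0$ and $u$ have the value $s_0$, and $u_1$ has the value $t_0$, where
$$s_0=\mathsf c+\bigvee_i(i+\mathsf a+\mathsf b),\qquad t_0=\mathsf b+\bigvee_k(k+\mathsf a+\mathsf c).$$

(Step 1) *No part of $v$ is a join of grade $\{\mathsf a\}$. No part of $v'$ is a join of grade $\{\mathsf a,\mathsf b\}$ or $\{\mathsf a,\mathsf c\}$.*

Identifying all letters of $X$ turns $v$ and $v'$ into a sum of four letters. Thus all members of a join occurring in them have the same grade, and it suffices to consider nodes.

A node of $v$ is the right value of a subterm of $u_0$, whose left value is a part of $s$ of the same grade. But $s$ has no part of grade $\{\mathsf a\}$. For $v'$, argue in the same way using $u_1$ and $u$: the term $t$ has no part of grade $\{\mathsf a,\mathsf b\}$, and $s_0$ has none of grade $\{\mathsf a,\mathsf c\}$.

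(Step 2) *Let $w$ be a node of $v'$ of grade $\{\mathsf a\}$. Then every $\pi_iw$ is a part of $v$, and every $\rho_kw$ is a part of $t$.*

Fix $i$. We prune $u$ from the root until only colour $i$ remains. Consider a subterm containing colour $i$ and another colour. Its colour value is $s_0$ or a join of grade $\{\mathsf a,\mathsf b\}$.

If it has the form $x\vee y$ and grade $\{\mathsf a,\mathsf b\}$, replace it by an argument containing colour $i$. By Step 1, $x$ and $y$ have the same right value, so this preserves the right value. In every other case, each argument either contains colour $i$ or contains no colour, and we continue inside the arguments.

The pruned term has right value $v'$, so one of its subterms has right value $w$. This subterm has grade $\{\mathsf a\}$, so it is an unchanged subterm of $u$. It has only colour $i$, so its left value is $\pi_iw$, which is therefore a part of $v$.

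For $\rho_kw$, prune $u_1$ in the same way at grade $\{\mathsf a,\mathsf c\}$, preserving left values.

(Step 3) A minimal subterm of $u_1$ with right value $\tau_1$ is an application of $\vee$ to terms with right values $r_1^1+\mathsf a$ and $r_1^2+\mathsf a$. Let $x^1,x^2$ be their left values. Then $x^j$ has grade $\{\mathsf a\}$ and its other letters lie in $W^j$. Hence $x^1\vee x^2$ is a join, whose members belong to a node $w$ of $v'$ of grade $\{\mathsf a\}$.

By Steps 1 and 2, $\pi_iw$ is not a join, so $\pi_ix^1=\pi_ix^2$. Also, $\rho_kw$ is a part of $t$ of grade $\{\mathsf a\}$ with letters from both copies of $R_k$. It must be $\tau_k$, so $\rho_kx^j=r_k^j+\mathsf a$.

Finally, substitute for $\mathsf a$ an adjoined element that is a unit for $+$ and absorbing for $\vee$. This commutes with renamings. It gives elements $z^j$ over $W^j$ with $\rho_kz^j=r_k^j$ and $\pi_iz^1=\pi_iz^2$. The case $i=1$ shows that they are copies of a single $z$, which is a solution. ∎

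### 4.3. Counter Machines

A transition $\delta$ of a two-counter machine changes the state and either increments a counter, decrements a positive counter, or tests a counter for zero.

Fix a deterministic machine with states $\mathit{start},\mathit{acc},\mathit{rej}$, the last two having no outgoing transitions. Say that it *accepts* $n$ if its run from $(\mathit{start},n,0)$ reaches $(\mathit{acc},n,0)$, and *rejects* $n$ if that run reaches $\mathit{rej}$. We choose it so that no decidable set contains all accepted inputs and no rejected ones. Such a machine comes from a pair of recursively inseparable enumerable sets by Minsky's simulation [Min67], applied to a register program that restores its initial registers before accepting.

Put $L_{p,q}(x)=(x+p)\vee(x+q)$. For counter $i\in\{1,2\}$, take *plain* letters $o_i,p_i,q_i$ and define
$$[-1]_i=o_i,\qquad[n]_i=L_{p_i,q_i}([n-1]_i)\quad(n\ge0).$$
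The *code* of a configuration $(\sigma,n_1,n_2)$ is $\sigma+\#+[n_1]_1+[n_2]_2$.

The alphabet $W$ consists of the plain letters, *hatted* copies of them, letters $\#,\dagger,\delta_0$, and a letter for each transition $\delta$. For each increment or decrement $\delta$ it also contains $p_\delta,q_\delta$. Define three renamings.

- The map $\rho$ sends $o_i,p_i,q_i$ to a new letter $\square_i$ and fixes all other letters.
- The maps $\alpha$ and $\beta$ remove hats and fix $\#$, $\dagger$, and the plain letters. They send $\delta$ to its source and target state, respectively. They send $\delta_0$ to $\mathit{acc}$ and $\mathit{start}$, respectively.
- If $\delta$ increments counter $i$, then $\alpha$ sends $p_\delta,q_\delta$ to $\#$, and $\beta$ sends them to $p_i,q_i$. For a decrement, exchange $\alpha$ and $\beta$ in this clause.

For a transition $\delta$ on counter $i$, put $P_\delta=\delta+\#+H_\delta+\square_{3-i}$, where
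$$H_\delta=\begin{cases}L_{\hat p_i,\hat q_i}(\hat o_i)&\text{for a zero test,}\\ L_{p_\delta,q_\delta}\big(L_{\hat p_i,\hat q_i}(\square_i)\big)&\text{otherwise.}\end{cases}$$
Every step by $\delta$ is coded by the pair $(\alpha x,\beta x)$ for some $x$ obtained by filling the boxes of $P_\delta$ with terms $[n]_i$. The next lemma is a converse.

**Lemma 4.5.** Let $x$ be a term such that $\rho x$ is a part of $P_\delta$. If one of $\alpha x+\#$ and $\beta x+\#$ is a code, then both are, and $\delta$ leads from the first configuration to the second.

*Proof.* Let $h\in\{\alpha,\beta\}$, and suppose that $hx+\#$ codes $(\sigma,n_1,n_2)$. Since $hx$ contains $\sigma,o_1,o_2$, we have $\rho x+\#=P_\delta$. Replace $x$ by $x+\#$.

An *$i$-block* is a maximal subterm of $x$ all of whose letters are sent by $h$ into $\{o_i,p_i,q_i\}$. The $h$-value of its parent contains both such a letter and a letter of another kind. It is thus a sum of at least two members of the code. Consequently every $i$-block has $h$-value $[n_i]_i$.

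We claim that, for each $i$, the maximal subterms over plain and hatted letters of counter $i$ all have the same $h$-value $[n]_i$, with $n\ge0$. These subterms are the $i$-blocks unless $h(p_\delta)=p_i$, so consider that remaining case and drop the index $i$.

The argument above, applied to $P_\delta$, shows that each block has $\rho$-value $H_\delta$. Put $B=L_{\hat p,\hat q}(\square)$. Every subterm $y$ of a block has the following properties.

(a) *If $p_\delta$ or $\hat p$ is a summand of $\rho y$, then $p$ is a summand of $hy$. The same holds for $q$.*

Read $+$ as disjunction and $\vee$ as conjunction. Then $y$ is true when only $p_\delta$ and $\hat p$ are true. By monotonicity, $hy$ is true when only $p$ is true. The only parts of $[n_i]$ with this property are $p$ and the sums $[k]+p$.

(b) *If $\rho y$ is a join, then so is $hy$.*

Use induction. If $y=y_1+y_2$, then both $\rho y_j$ are joins. The $hy_j$ are then of the form $[k]$ with $k\ge0$, and their sum is a part of $[n_i]$ only if they are equal. If $y=y_1\vee y_2$ and some $\rho y_j$ is a join, apply the induction hypothesis. Otherwise the $\rho y_j$ are the two members of $B$ or of $H_\delta$. By (a), one $hy_j$ has the summand $p$ and the other has $q$. No part of $[n_i]$ has both, so $hy_1\ne hy_2$.

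Now descend through a block, recording the pair $(\rho y,hy)$. By (a) and (b), an argument of a subterm with pair $(H_\delta,[n_i])$ has the same pair, or $(B+p_\delta,[n_i-1]+p)$, or the analogous pair for $q$.

Below the second pair, subterms containing $p_\delta$ continue to have $h$-value $[n_i-1]+p$ or $p$. A first subterm without $p_\delta$ has $\rho$-value $B$. By (b) its $h$-value is a join, so it is $[n_i-1]$ and $n_i\ge1$. The case of $q$ is the same. This proves the claim.

Replace the subterms in the claim by $\square_i$. The resulting term has value
$$\delta+\#+\square_1+\square_2\qquad\text{or}\qquad\delta+\#+L_{p_\delta,q_\delta}(\square_i)+\square_{3-i}.$$
Since $\alpha$ and $\beta$ agree on the replaced subterms, substituting back shows that $\alpha x$ and $\beta x$ are codes that differ as $\delta$ prescribes. For a zero test on counter $i$, each $i$-block has $\rho$-value $H_\delta$ and hence value $H_\delta$. So $n_i=0$, as required. ∎

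**Theorem 4.6.** There is a finite extended metric space over which no algorithm computes distances in $\mathcal S+\mathcal S$ to within $1/3$, and no algorithm decides whether $d(s,t)\le3$.

*Proof.* Given an input $n$, let $P_{\delta_0}$ be $\delta_0+\#+[n]_1+[0]_2$ with all plain letters hatted. For each set $D$ of transitions, consider the system
$$\alpha z=\beta z,\qquad\rho z=\sum_{\delta\in D\cup\{\delta_0\}}(\dagger\vee P_\delta).$$
Its space $X$ depends on neither $n$ nor $D$.

Suppose that $n$ is accepted, and let $D$ be the set of transitions used. Take the sum of $\dagger\vee P_{\delta_0}$ and of one term $\dagger\vee x$ for each step of the run, where $(\alpha x,\beta x)$ codes that step. This is a solution, because $P_{\delta_0}$ closes the run into a cycle.

Suppose that $n$ is rejected and that a term $z$ is a solution for some $D$. Put $y=\alpha z=\beta z$. We show that, for each configuration of the run, $y$ has a node $y_0$ such that $y_0+\#$ is its code.

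Some subterm of $z$ has $\rho$-value $\dagger\vee P_{\delta_0}$, and hence has that value itself. Applying $\beta$ gives the assertion for the initial configuration.

Given $y_0$, note that it is a sum without $\dagger$. It is therefore a member of a node of $y$ that is a join. Take a minimal subterm of $z$ whose $\alpha$-value is a join with member $y_0$. Up to order, it has the form $x\vee x'$ with $\alpha x=y_0\ne\alpha x'$.

As $x$ has no $\dagger$, its $\rho$-value is a part of some $P_\delta$, and $\delta$ occurs in $x$. We have $\delta\ne\delta_0$, since the run avoids $\mathit{acc}$. By Lemma 4.5 and determinism, the run has a next configuration, with code $\beta x+\#$.

We check that $\beta x'\ne\beta x$. Otherwise $x'$ has no $\dagger$. Then $\rho(x\vee x')$ is a part of $P_\delta$ containing $\delta$, so it is not a join, and $\rho x'=\rho x$. A transition is injective on configurations, so Lemma 4.5 gives $\alpha x'+\#=\alpha x+\#$. The $\rho$-value determines whether $\#$ occurs in the $\alpha$-value. Hence $\alpha x'=\alpha x$, a contradiction.

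Thus $\beta(x\vee x')$ is a join with member $\beta x$, and $\beta x$ is a node of $y$. This completes the induction. It also shows that the run never stops, contrary to rejection.

By Propositions 3.2 and 4.4, accepted inputs give $d(s,t)\le3$ for some $D$, and rejected inputs give $d(s,t)\ge4$ for all $D$. There are finitely many $D$, so either algorithm would separate the two sets of inputs. ∎

## 5. Sums with Probabilistic Choice

In this section we work in $\mathcal B+\mathcal V$, where $\mathcal V$ is $\mathcal S$ or $\mathcal B$. A path between terms can now move arbitrarily small masses, so it cannot be divided into three discrete steps. We obtain lower bounds by constructing models instead.

### 5.1. Constructions of Models

**Lemma 5.1 (Graded models).** Let $M$ be a finite set of markers. Let $A_J$, for $J\subseteq M$, be nonempty models of $\mathcal B+\mathcal V$, with a commutative diagram of nonexpansive affine maps $A_J\to A_{J'}$ for $J\subseteq J'$. The following defines a model of $\mathcal B+\mathcal V$.

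- Its elements are an absorbing point $\top$ and pairs $(\lambda,x)$. Here $\lambda$ is a distribution on $M\sqcup\{*\}$, and $x\in A_J$ for the set $J$ of markers in its support. If $\lambda(*)=0$, all choices of $x$ are identified.
- We put $d((\lambda,x),(\lambda,y))=\lambda(*)\,d(x,y)$. Other distinct elements are at infinite distance.
- For $0<p<1$, we put $(\lambda,x)+_p(\lambda',x')=(\lambda'',x+_qx')$, where $\lambda''=p\lambda+(1-p)\lambda'$ and $q\lambda''(*)=p\lambda(*)$. The second component is computed in $A_{J\cup J'}$.
- A nontrivial operation of $\mathcal V$ acts on second components if its arguments have the same $\lambda$, and gives $\top$ otherwise.

*Proof.* An iterated convex combination with positive weights $p_j$ has first component $\sum p_j\lambda_j$. Its second component is the combination of the $x_j$ with weights proportional to $p_j\lambda_j(*)$. This gives the equations of $\mathcal B$. Multiplying (IB) in $A_{J\cup J'}$ by $\lambda''(*)$ gives (IB) for pairs.

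The equations for the nontrivial operations of $\mathcal V$ have the same variables on both sides. Both sides are thus computed at a single $\lambda$, or both equal $\top$. The metric axioms of $\mathcal V$ hold because pairs at finite distance have the same $\lambda$. ∎

We interpret a marker by the point mass at that marker, and identify $x\in A_\emptyset$ with $(\delta_*,x)$. The connecting maps need not preserve the operations of $\mathcal V$.

Let $\Delta_n$ be the simplex of distributions on $n$ points, with $\Delta_2=[0,1]$. For a normed space $E$, let $F_n(E)$ consist of the compact convex subsets of $\Delta_n\times E$ that project onto $\Delta_n$. The distance between two such sets is the supremum of the Hausdorff distances between corresponding fibres.

**Lemma 5.2 (Fibred models).** Interpret $+_p$ on $F_n(E)$ by Minkowski combination in each fibre. Interpret $\mathcal V=\mathcal S$ by the convex hull of the union, and $\mathcal V=\mathcal B$ by Minkowski combination of the whole sets. This gives a model of $\mathcal B+\mathcal V$.

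*Proof.* These operations preserve compactness and convexity and satisfy the required equations. A point of the result is a convex combination of one point from each argument. When the arguments change, replace these two points by nearest points in the corresponding fibres. The combination stays in the same fibre, and moves by at most the weighted average of the two distances. ∎

Let $L_n=\{(x_0,\dots,x_n)\in\mathbb R^{n+1}:x_0\le\bar x\}$, where $\bar x=\frac1n\sum_{i\ge1}x_i$, with the maximum metric.

**Lemma 5.3.** There are nonexpansive affine maps $j\colon L_n\to F_n(\mathbb R)$ and $\nu\colon F_n(\mathbb R)\to\mathbb R$ such that
$$\nu(jx)=x_0,\qquad\nu\Big(\bigvee_{i=1}^njx^i\Big)\le\frac1n\sum_{i=1}^nx^i_i.$$

*Proof.* Let $jx$ be the convex hull of the points at height $x_i$ over the $i$th vertex and at height $x_0$ over the centre. Its fibre over $p$ has endpoints
$$\sum_ip_ix_i\qquad\text{and}\qquad\sum_ip_ix_i-n(\min_ip_i)(\bar x-x_0).$$
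Both are convex combinations of $x_0,\dots,x_n$ with weights depending only on $p$. So $j$ is affine and nonexpansive.

Let $\nu$ be the minimum of the fibre over the centre. For the inequality, average the points at height $x^i_i$ over the vertices. ∎

### 5.2. Tests and Weak Solutions

Let $f=(f_1,f_2)\colon W\to\mathbb R^2$. We give $\mathbb R^2$ the maximum norm and the coordinatewise order, and identify a real function $\varphi$ with $(\varphi,\varphi)$.

If $\mathcal V=\mathcal S$, there is one *test*: $h_f(z)$ is the value of $z$ under $f_1$ in the model $(\mathbb R,+_p,\max)$.

If $\mathcal V=\mathcal B$, interpret a letter $w$ in $F_2(\mathbb R)$ by the graph of $p\mapsto pf_1(w)+(1-p)f_2(w)$. For a term $x$ over $W$, let $T_f(x,p)$ be the maximum of the fibre of its value over $p$. This function is concave in $p$. At $p=1$ and $p=0$ it is the mean of $f_1$ and $f_2$, respectively, when all operations are read as coin tosses. Adding a constant $c$ to $f_1$ adds $cp$ to it.

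There are then two tests of a data term $z$:
$$h_f(z)=T_f(z^\flat,\tfrac12),\qquad h_f'(z)=\text{the mean of }\max_pT_f(x,p)\text{ over the items }\langle x\rangle\text{ of }z.$$
Here $z^\flat$ is $z$ with each item $\langle x\rangle$ replaced by $x$, and the mean again reads all operations as coin tosses.

By induction on terms, each test is monotone and sublinear in $f$, and sends a real constant to itself. The two tests agree on real functions. Each test satisfies $h_f(\pi z)=h_{f\circ\pi}(z)$ for renamings $\pi$.

We identify a data term with the family of all its test values. Let $C(W)$ be the closure of these families under pointwise convergence. The properties just listed persist in $C(W)$, and the last formula defines renaming on it.

We say that $K\in C(W)$ is *supported on* $A\subseteq W$ if its test at the indicator of $W\setminus A$ is zero. By monotonicity and sublinearity, its tests then depend only on $f|_A$. A *weak solution* of a renaming system is a $K\in C(W)$ with $\alpha_iK=\beta_iK$ and $\rho_kK=r_k$ for all $i,k$.

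Put $C=C(X)$. By homogeneity, an element of $C$ is determined by its tests at the nonexpansive $f$ bounded by $1+\operatorname{diam}X$. The supremum norm over these tests places $C$ in a normed space $E$. Tests are affine in the term and $1$-Lipschitz in $f$. Hence $C$ is convex, and it is compact by the Arzelà–Ascoli theorem.

**Lemma 5.4.** Multiply the metric of $C$ by $4\kappa$ and adjoin an absorbing point at infinite distance. There is a model $A_\emptyset$, interpreting $X$ and $\mathsf e$ nonexpansively, with a nonexpansive affine map to this space that sends the value of each data term to its family of tests.

*Proof.* Products below range over the $f$ used to define the norm. For $\mathcal V=\mathcal S$, take the submodel of $\prod_f(\mathbb R,+_p,\max)$ generated by $X$.

For $\mathcal V=\mathcal B$, let $A^0$ be the submodel of $\prod_fF_2(\mathbb R)$ generated by $X$. Let $\bar A^0$ be the same space with both summands interpreted by its second convex structure. Let $A^1$ be the submodel of $A^0\times\bar A^0$ generated by the diagonal. Its elements are the values of data terms, when an item $\langle x\rangle$ is read as $(x,x)$. The tests $h$ and $h'$ are nonexpansive affine functions of the first and second component, respectively.

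The diagonal $A^0\to A^1$ preserves the operations of the second summand. Apply Lemma 5.1 with $M=\{\mathsf e\}$ and the summands exchanged. The pairs with $\lambda(\mathsf e)=1/2$ form a copy of $A^1$ with its metric halved. They are at infinite distance from all other elements, and a nontrivial $+_p$-combination belongs to this copy only if both arguments do. Send them to their tests, and send all other elements to the absorbing point. ∎

### 5.3. From Distances to Weak Solutions

Give $C\times C$ the average of its two coordinate distances. Let $\mathcal K$ be the space of its nonempty compact convex subsets, with Minkowski combinations and the Hausdorff metric. This space is compact, and support functions embed it affinely and isometrically in a normed space.

Give $E\times E$ the sum norm. Let $A_{\mathsf a}$ be the submodel of $F_2(E\times E)$ consisting of the sets contained in
$$\{(p,\,pK,\,(1-p)K'):p\in[0,1],\ K,K'\in C\}.$$
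There are nonexpansive affine maps $\iota\colon C\to A_{\mathsf a}$ and $A_{\mathsf a}\to\mathcal K$, given by
$$\iota K=\{(p,pK,(1-p)K):p\in[0,1]\},\qquad\widetilde w=\{(K,K'):(\tfrac12,\tfrac12K,\tfrac12K')\in w\}.$$
Their composite sends $K$ to $\{(K,K)\}$. Let $\Theta_k\in\mathcal K$ be the image of $\iota r_k^1\vee\iota r_k^2$. It contains $(r_k^1,r_k^2)$, and both coordinates of each of its points lie on the segment between $r_k^1$ and $r_k^2$.

Let $\chi_i,\chi_i'\colon C\to\mathbb R$ be the tests at $d(\bot_i,-)$ and $d(\bot_i',-)$. A *certificate* consists of nonexpansive affine maps $\Psi_1,\dots,\Psi_m,\Phi_1,\dots,\Phi_n\colon\mathcal K\to\mathbb R$ with
$$\Psi_i\{(K,K)\}\le\tfrac12(\chi_iK+\chi_i'K)\quad(K\in C),\qquad\Phi_k\Theta_k=0.\tag{1}$$
Its *score* at $\Omega\in\mathcal K$ is $\frac1m\sum_i\Psi_i\Omega+\frac1n\sum_k\Phi_k\Omega$.

**Lemma 5.5.** If a certificate has score at least $\gamma$ everywhere, then $d(s,t)\ge\kappa\gamma$.

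*Proof.* We apply Lemma 5.1 with $M=\{\mathsf a,\mathsf b,\mathsf c\}$. Take $A_\emptyset$ and $A_{\mathsf a}$ as above, and put
$$A_{\mathsf b}=F_2(\mathbb R)^m,\quad A_{\mathsf{ab}}=F_m(\mathbb R),\quad A_{\mathsf{ac}}=F_n(\mathbb R),\quad A_{\mathsf{abc}}=\mathbb R.$$
On $\mathbb R$, interpret $\mathcal V$ by maximum or by convex combination, as appropriate. For $y\in\mathbb R^m$ write $j'y=j(\bar y,y)$. Use the following maps.
$$\begin{array}{ll}
C\to A_{\mathsf a}:&K\mapsto\iota K,\\
C\to A_{\mathsf b}:&K\mapsto\big(j(\Psi_i\{(K,K)\},\chi_iK,\chi_i'K)\big)_i,\\
A_{\mathsf a}\to A_{\mathsf{ab}}:&w\mapsto j'(\Psi_1\widetilde w,\dots,\Psi_m\widetilde w),\\
A_{\mathsf b}\to A_{\mathsf{ab}}:&(x_i)_i\mapsto j'(\nu x_1,\dots,\nu x_m),\\
A_{\mathsf a}\to A_{\mathsf{ac}}:&w\mapsto j\big(\gamma-\tfrac1m\sum_i\Psi_i\widetilde w,\ \Phi_1\widetilde w,\dots,\Phi_n\widetilde w\big),\\
A_{\mathsf{ab}}\to\mathbb R:&\nu,\\
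A_{\mathsf{ac}}\to\mathbb R:&\gamma-\nu.
\end{array}$$
The arguments of $j$ lie in its domain by (1) and the bound on the score. All these maps are nonexpansive and affine. The two squares commute because $\nu(jx)=x_0$.

Multiply the metrics of the five models other than $A_\emptyset$ by $4\kappa$, adjoin absorbing points, and precompose the maps from $C$ with the map of Lemma 5.4. Complete the cube by putting $A_{\mathsf c}=A_\emptyset$ and $A_{\mathsf{bc}}=A_{\mathsf b}$, with identity maps $A_\emptyset\to A_{\mathsf c}$ and $A_{\mathsf b}\to A_{\mathsf{bc}}$. Commutativity determines the remaining edges.

We have $\chi_i\langle\bot_i\rangle=\chi_i'\langle\bot_i'\rangle=0$. By Lemma 5.3, $\nu$ is at most $0$ on the $i$th component of the value of $\sigma_i$ in $A_{\mathsf b}$. A second application shows that $s$ has value at most $0$ in $A_{\mathsf{abc}}$.

Since $\Phi_k\Theta_k=0$, a third application shows that $t$ has value at least $\gamma$. Both values have the same $\lambda$, with $\lambda(*)=1/4$. Their distance is therefore at least $\frac14\cdot4\kappa\gamma$. ∎

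**Proposition 5.6.** If $d(s,t)\le3\kappa$, then the system has a weak solution.

*Proof.* We use the minimax theorem [Fan53] in the following form. If a function on a product of two convex sets is affine in each argument, and continuous on the compact first factor, then $\min\sup=\sup\min$. Certificates form a convex set. By Lemma 5.5, there is thus an $\Omega\in\mathcal K$ at which every certificate has score at most $3$.

For nonexpansive affine $\varphi,\varphi'\colon C\to\mathbb R$, define a nonexpansive affine map on $\mathcal K$ by
$$[\varphi,\varphi']\,\Omega=\max_{(K,K')\in\Omega}\tfrac12(\varphi K+\varphi'K').$$

(Step 1) Put $e_i=\frac12(d(\bot_i,-)+d(\bot_i',-))$ and $d_k=d(-,R_k')$. The maps $\Psi_i=[h_{e_i},h_{e_i}]$ and $\Phi_k=[h_{d_k},h_{d_k}]$ form a certificate.

We have $e_i\ge\ell$ and $d_k\ge3-\ell$. Since $m,n\ge2$, all these inequalities are equalities precisely on $W'$. Thus $\frac1m\sum e_i+\frac1n\sum d_k$ equals $3$ on $W'$ and exceeds $3$ elsewhere. By sublinearity and the bound on the score, both coordinates of every point of $\Omega$ are supported on $W'$.

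This certificate consequently has $\Psi_i\Omega=2$ and $\Phi_k\Omega=1$. Replacing one of its maps at a time gives
$$\Psi_i\Omega\le2,\qquad\Phi_k\Omega\le1\tag{2}$$
for all nonexpansive affine maps satisfying (1).

(Step 2) *Applying $\rho_k$ in both coordinates maps $\Omega$ onto $\Theta_k$.*

By (2) and the Hahn–Banach theorem, the Hausdorff distance between $\Omega$ and $\Theta_k$ is at most $1$. Take points of these two sets at distance at most $1$. The test at $\ell$ shows that both coordinate distances are at least $1$, so both equal $1$.

Let $K,L$ be corresponding coordinates, supported on $W'$ and $R_k'$. For $g\colon R_k'\to[0,1]^2$ and either sign, the function equal to $g\circ\rho_k$ on $W'$ and $g\pm1$ on $R_k'$ is nonexpansive. It extends nonexpansively to $X$ with the same bounds. For either test, written $h$, we obtain
$$|h_g(L)\pm1-h_g(\rho_kK)|\le1.$$
Hence $h_g(L)=h_g(\rho_kK)$. Scaling and translating $g$ gives $L=\rho_kK$, as required.

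(Step 3) *Every $(K,K')\in\Omega$ satisfies $\pi_iK=\pi_iK'$.*

For $g\colon Y_i\to[0,1]^2$, let $\bar g$ be $g$ on $Y_i$, $g\circ\pi_i$ on $W'$, $0$ on level $3$, and $1$ elsewhere. It does not increase along upward edges, so $f_g=\ell+\bar g$ is nonexpansive. Moreover,
$$f_g+f_{1-g}\le2e_i+1.$$
Indeed, the left side is at most $2\ell+1$ on $Y_i$ and on levels $2$ and $3$. Elsewhere it is $2\ell+2$, and the integer $2e_i$ exceeds $2\ell$.

For either test, put $\varphi=h_{f_g}$ and $\varphi'=-h_{-f_{1-g}}$. Sublinearity and monotonicity give $\varphi+\varphi'\le\chi_i+\chi_i'+1$. So $[\varphi,\varphi']-\frac12$ satisfies the condition on $\Psi_i$ in (1). For $(K,K')\in\Omega$,
$$\varphi K=2+h_g(\pi_iK),\qquad\varphi'K'=3-h_g(\pi_iK').$$
Now (2) gives $h_g(\pi_iK)\le h_g(\pi_iK')$. Using $[\varphi',\varphi]$ gives the reverse inequality.

(Step 4) By Step 2, some $(K^1,K^2)\in\Omega$ has $\rho_1K^j=r_1^j$ for $j=1,2$. Then $K^j$ is supported on $W^j$. For every $k$, the element $\rho_kK^j$ is supported on $R_k^j$ and lies between $r_k^1$ and $r_k^2$. It therefore equals $r_k^j$.

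By Step 3 with $i=1$, the elements $K^1,K^2$ are copies of a single $K\in C(W)$. The other values of $i$ show that $K$ is a weak solution. ∎

### 5.4. Probabilistic Automata

A probabilistic automaton has a finite state set $Q$, an initial state $q_0$, final states $F$, and rational stochastic matrices $M_j$ indexed by a finite alphabet $\Lambda$. For a word $w$, let $u_w$ be the distribution reached from $q_0$. Given a rational $\theta\in[0,1]$, call the automaton *safe* if $u_w(F)\le\theta$ for all $w$.

Safety is undecidable [Paz71, CL89]; see also [Rot25]. Its complement is recursively enumerable, so safety is not. Checking the empty word separately and adding a fresh initial state, we may assume that $q_0\notin F$ and that no transition enters $q_0$.

**Lemma 5.7.** Given a nonempty rational polytope $P\subseteq[0,1]^I$, one can compute an alphabet $W_0\supseteq I$, an integer $N$, proper nonempty sets $I_k\subset W_0$, and rationals $b_k\in[0,1]$ with the following property. Call a distribution $\mu$ on $W_0$ *admissible* if $\mu(I_k)=b_k$ for all $k$. Then $\mu\mapsto N\mu|_I$ maps the admissible distributions onto $P$.

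*Proof.* Clear denominators and add enough slack variables in $[0,1]$ to turn inequalities into equations. Replace integer multiples of a variable by sums of fresh variables constrained to equal it. Every equation now has the form $\sum_{i\in A}x_i-\sum_{i\in B}x_i=b$, with $A$ and $B$ disjoint.

Let $N\ge2$ be the number of variables. Represent $x_i$ by two letters $i,\bar\imath$ with masses $x_i/N$ and $(1-x_i)/N$. Require each such pair to have mass $1/N$. The equation above says that $A\cup\bar B$ has mass $(b+|B|)/N$. Discard trivial conditions. ∎

We regard a distribution as a term in the operations $+_p$. Let $\rho_k\colon W_0\to\{\mathsf y,\mathsf n\}$ send $I_k$ to $\mathsf y$ and its complement to $\mathsf n$. Admissibility says that $\rho_k\mu=\mathsf y+_{b_k}\mathsf n$ for all $k$.

**Theorem 5.8.** The distance problem of $\mathcal B+\mathcal S$ is not recursively enumerable.

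*Proof.* Apply Lemma 5.7 to the polytope of families $(x,(y_j)_{j\in\Lambda})$ of vectors in $[0,1]^Q$ satisfying
$$x(F)\le\theta,\qquad y_j\ge xM_j\quad(j\in\Lambda).$$
Let $\alpha,\beta_j\colon W_0\to Q\sqcup\{*\}$ send the letter for the $q$th coordinate of $x$, respectively $y_j$, to $q$. They send all other letters to $*$. Let $\rho$ send the letter for $x_{q_0}$ to $\mathsf y$ and all others to $\mathsf n$. Consider the system
$$\alpha z=\beta_jz,\qquad\rho_kz=\mathsf y+_{b_k}\mathsf n,\qquad\rho z=\mathsf n\vee(\mathsf y+_{1/N}\mathsf n).$$

Suppose that the automaton is safe. Let $R$ consist of the zero vector and all $u_w$. Let $\mathcal A$ be the set of admissible distributions whose vectors $x,y_j$ all belong to $R$.

The projection of $\mathcal A$ to $x$ is $R$, as one can take $y_j=xM_j$. Its projection to each $y_j$ is also $R$, as one can take $x=0$. The values of $x_{q_0}$ on $\mathcal A$ are exactly $0$ and $1$.

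Take a finite $\varepsilon$-dense subset of $\mathcal A$, in total variation, on which both values occur. Its join $z$ satisfies the constraints. Each distribution in $\alpha z$ is within $\varepsilon$ of one in $\beta_jz$, and conversely. Hence $d(\alpha z,\beta_jz)\le2\varepsilon$, and the system is approximately solvable.

Conversely, let $K$ be a weak solution. On real functions, $f\mapsto h_f(K)$ is the support function of a compact convex set of distributions. The constraints make all of them admissible. The equations say that its projections to $x$ and to every $y_j$ are the same set $R$.

By the last constraint, $R$ contains a vector with $x_{q_0}=1$, which dominates the initial distribution. If $x\in R$ dominates $u_w$, then an accompanying $y_j\in R$ dominates $u_wM_j$. Thus every $u_w$ is dominated by a vector in $R$, and the automaton is safe.

By Propositions 3.2 and 5.6, the automaton is safe if and only if $d(s,t)\le3/4$. ∎

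In $\mathcal B+\mathcal B$ we cannot form sets of distributions. We use a stationary distribution of a random walk instead.

**Theorem 5.9.** The distance problem of $\mathcal B+\mathcal B$ is not recursively enumerable.

*Proof.* Add to $\Lambda$ a reset letter $0$, which sends every state to $q_0$. This does not affect safety. Apply Lemma 5.7 to the polytope of families $(x,(y_j)_{j\in\Lambda})$ in which $x$ is a distribution, $x(F)\le\theta$, and $y_j=xM_j$.

Put $W=\Lambda\times W_0$, and call $\{j\}\times W_0$ its $j$th *sector*. Define the following maps, each sending unmentioned letters to $*$.

- The map $\alpha$ sends the letter for $x_q$ to $q$ in every sector. The map $\alpha^j$ does so only in sector $j$.
- The map $\beta$ sends the letter for $(y_j)_q$ in sector $j$ to $q$, for every $j$.
- The map $\rho_{jk}$ acts as $\rho_k$ on sector $j$.

Consider the system
$$\alpha z=\beta z,\qquad\alpha^jz=\alpha^0z,\qquad\rho_{jk}z=\langle\mathsf y+_{b_k}\mathsf n\rangle+_{1/|\Lambda|}\langle*\rangle.$$

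Suppose that the automaton is safe. For each word $w$ choose an admissible $\mu_w$ with $x=u_w$, and let $\mu_w^j$ be its copy in sector $j$. Let $z$ be the uniform mixture, in the first summand, of the items $\langle\mu_w^j\rangle$ for $j\in\Lambda$ and $w\in\Lambda^l$.

All conditions except the first hold exactly. The terms $\alpha z$ and $\beta z$ describe the distributions of $u_w$ for uniform words of length $l$ and $l+1$. Couple these words by their last $l$ letters. The results agree whenever one of those letters is a reset. So $d(\alpha z,\beta z)\le2(1-1/|\Lambda|)^l$, and the system is approximately solvable.

Conversely, let $K$ be a weak solution. For real $f$, put $G(f)=h'_{(f,0)}(K)$. This is a nonnegative, monotone, sublinear functional. Let $\eta$ be the indicator of a sector. We first show that
$$G(\eta f)\le G(f).\tag{3}$$

We may assume $|f|\le1$. For an item $\langle x\rangle$, put $G_x(f)=\max_pT_{(f,0)}(x,p)$, and let $a$ be the mean of $\eta$ in $x$. Since $\eta f\le\eta$ and $\eta f\le f+(1-\eta)$,
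$$G_x(\eta f)-G_x(f)\le\min(a,1-a)=a-2\max(a-\tfrac12,0).$$
The function $D(p)=T_{(\eta,0)}(x,p)-pa$ is concave and vanishes at $0$ and $1$. Hence $D\le2D(\frac12)$, and
$$G_x(\eta-\tfrac12)\le2D(\tfrac12)+\max(a-\tfrac12,0).$$
Combining the two inequalities gives
$$G_x(\eta f)-G_x(f)\le4T_{(\eta,0)}(x,\tfrac12)-a-2G_x(\eta-\tfrac12).$$

For a data term $z$, the mean of $T_{(\eta,0)}(x,\frac12)$ over its items is at most $h_{(\eta,0)}(z)$. Indeed, for either kind of operation, the fibre over $\frac12$ contains the corresponding combination of the arguments' fibres over $\frac12$. Taking means and then limits, we obtain
$$G(\eta f)-G(f)\le4h_{(\eta,0)}(K)-h_\eta(K)-2G(\eta-\tfrac12).$$
If $\eta$ is the indicator of sector $j$, it factors through $\rho_{jk}$. So the right side can be evaluated on the corresponding constraint. It is $2-1-1=0$ on the first item and $0$ on the second, and it is affine. This proves (3).

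Next, $G$ is the support function of a nonempty compact convex set of nonnegative vectors on $W$. The constraints give
$$G\big(\pm(1_{\{j\}\times I_k}-b_k1_{\{j\}\times W_0})\big)=0.$$
Each of these vectors therefore restricts, on every sector, to a multiple of an admissible distribution. Some vector is nonzero, since $G(1)=1$.

For $f\colon Q\to\mathbb R$, extend $f$ by $f(*)=0$ and put $g(f)=G(f\circ\alpha)$. Admissibility gives $g(1)>0$ and $g(1_F-\theta)\le0$. If $\eta$ is the indicator of sector $j$, then
$$g(M_jf)\le|\Lambda|\,G\big((M_jf)\circ\alpha^j\big)=|\Lambda|\,G\big(\eta\,(f\circ\beta)\big)\le|\Lambda|\,G(f\circ\beta)=|\Lambda|\,g(f).$$
The four steps use, in order, sublinearity with the equations $\alpha^jK=\alpha^0K$, admissibility, inequality (3), and $\alpha K=\beta K$.

It follows that $g(M_0M_w(1_F-\theta))\le0$ for every word $w$, where $M_w$ is the corresponding product of matrices. The argument of $g$ is the constant $u_w(F)-\theta$. As $g(1)>0$, this constant is at most $0$, and the automaton is safe.

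By Propositions 3.2 and 5.6, the automaton is safe if and only if $d(s,t)\le3/8$. ∎

## 6. The Decidable Sums

We now combine the three results. Theories of exceptions are taken over finite spaces with rational or infinite distances. Theories of contractive operators have finite signatures and rational contraction factors.

**Theorem 6.1.** Let $\mathcal U$ be a finite sum of theories of exceptions, theories of contractive operators, and copies of $\mathcal S$ and $\mathcal B$. Its distance problem is decidable if and only if at most one summand is $\mathcal S$ or $\mathcal B$.

*Proof.* Suppose that there is at most one such summand. Let $T$ be its monad, or the identity if there is none. By [BMPP24, Sections 5.1 and 5.2], the free algebra on $X$ is the initial solution of
$$Y\cong T\Big(X+E+\coprod_f c_f\cdot Y^{n_f}\Big).$$
Here $E$ collects the exceptions, and the operator $f$ has arity $n_f$ and rescales distances by $c_f$. Distances are computed by recursion on the nesting of contractive operators. Each stage computes a Hausdorff distance between finite sets or solves a finite rational transport problem.

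Otherwise choose two such summands, taking one of each kind if both kinds occur. Every nonempty model of their sum expands to a model of $\mathcal U$. Further copies of $\mathcal S$ and $\mathcal B$ reuse the existing operations, and all exceptions and contractive operators take one fixed value. Distances between terms of the two chosen summands are therefore unchanged in $\mathcal U$. Apply Theorem 4.6, 5.8, or 5.9. ∎

The negative direction also allows further reader and writer summands, interpreted by projections and identity maps. All the results hold over complete metric spaces as well, since completion preserves distances between terms.

**Corollary 6.2.** Neither $\mathcal B+\mathcal S$ nor $\mathcal B+\mathcal B$ has a sound and complete proof system whose rational theorems are recursively enumerable. In particular, each has a valid inference that cannot be derived from its axioms without (Cont).

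*Proof.* The first assertion follows from Theorems 5.8 and 5.9. For the second, consider finite derivations without (Cont), allowing real weights and real bounds. They are sound and have an enumerable set of shapes. Whether a given shape has an instance with a given rational conclusion is a first-order statement about the real field, so it is decidable by Tarski's theorem. The rational conclusions are thus recursively enumerable, and cannot include all valid inferences. ∎

## 7. Conclusions

Pigozzi's theorem has no quantitative counterpart, and it already fails for the Hausdorff and Kantorovich monads. Although a sum imposes no law between its summands, their shared metric lets them express equations between renamings of an unknown term. This yields undecidability for all three binary sums and the classification in Theorem 6.1.

Two questions remain. First, Section 5 provides no computable gap between positive and negative instances. We do not know whether distances in $\mathcal B+\mathcal S$ or $\mathcal B+\mathcal B$ can be approximated to any prescribed precision. Second, we have not classified sums of reader and writer theories with at most one copy of $\mathcal S$ or $\mathcal B$.
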